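\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4-2}
\usepackage{bm}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TrF}{\operatorname{Tr}_F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tG}{\tilde{\bf G}}
\newcommand{\tM}{\tilde{\bf M}}
\newcommand{\tR}{\tilde{\bm{\mathcal R}}}
\newcommand{\Gf}{\tilde{\bm{\mathcal G}}}
\newcommand{\bJ}{{\bf J}}

\begin{document}

\title{Exact emergence of gravity from entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gravity from Entropy (GfE) action is a relative entropy between the metric of spacetime and a metric induced by curvature and matter. It has recently been argued that this action arises when a heavy quantum field is integrated out. The argument relies on a Hartree approximation and on a frame-dependent momentum cutoff, and it has no error estimate. Here the GfE action is derived without either device and with a proven error bound. We introduce Split Gravity from Entropy (SGfE), a local covariant theory of a multiplet of mass $M$ whose squared masses are split by $D$. On any closed Riemannian four-manifold its normalized partition function is finite. For $M\to\infty$ its effective action converges to the full nonlinear GfE action, with coefficient $D^2/16\pi^2$. The G-field is a condensate of the multiplet, and the first correction in $1/M^2$ contains its quantum Fisher information. Non-Abelian gauge fields and fermions are included. For bosonic matter all interactions can have dimensionless coefficients, but the multiplet contains ghosts. A second multiplet, which has no ghosts and has non-renormalizable couplings, yields the same action with a controlled error. Finally, a sharp moment inequality shows that the one-loop potential of ordinary bosons coupled linearly to curvature cannot approximate the GfE Lagrangian, however many fields are used.
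\end{abstract}
\maketitle

\section{Introduction}

The entropy and the temperature of black holes~\cite{bekenstein,hawking} suggest that gravity has a statistical origin, and the Einstein equations can indeed be read as an equation of state~\cite{jacobson}. The Gravity from Entropy (GfE) theory~\cite{gfe,thermo,lambda} gives this idea the form of an action principle. Its Lagrangian, the Geometric Quantum Relative Entropy (GQRE), is minus the trace of the logarithm of a metric induced by curvature and matter. For weak fields it gives General Relativity (GR). The theory has been applied to inflation~\cite{inflation} and black holes~\cite{bh}, it has been extended to other entropies~\cite{gohar}, and its perturbations have been analyzed~\cite{pereira1,pereira2}.

An action of this form invites an explanation by induced gravity~\cite{sakharov,visser}, because integrating out a field produces a determinant. Such an explanation, called Quantum Gravity from Entropy (QGfE), was proposed by Bianconi~\cite{qgfe}. To our knowledge it is the only one available. In QGfE, curvature and matter appear only through their coupling to a heavy field of mass $M$. The matter coupling is treated in the Hartree approximation. The remaining integral is cut off at $|p_0|,|\vec p|<\epsilon M$ in a local frame, and the volume of this region sets the coefficient of the GQRE. The outcome, for a scalar and an Abelian gauge field, is the GfE Lagrangian minus an additional matter Lagrangian.

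The cutoff is essential to that argument. Without it, a boson of squared mass $a$ induces the potential $a^2\ln a$~\cite{cw}, whereas GfE needs $\ln a$. The following question therefore remains open: {\em is there a local and covariant quantum field theory whose effective action is the GfE action?}

In this work we answer this question affirmatively in Euclidean signature. The theory, called Split Gravity from Entropy (SGfE), keeps the central idea of Ref.~\cite{qgfe}: curvature and matter have no action of their own and couple to a heavy field of dimension one. The cutoff is replaced by a mass splitting within a multiplet.

Firstly, the SGfE is Gaussian, and its normalized partition function is finite without counterterms. We prove that its effective action tends to the GfE action as $M\to\infty$, to all orders in the curvature and in the matter fields, and we bound the error. No additional matter Lagrangian appears. We show that the one found in Ref.~\cite{qgfe} is produced by the Hartree approximation.

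Secondly, the derivation holds for non-Abelian gauge fields and for fermions. This extension was left open in Ref.~\cite{qgfe}.

Thirdly, the G-field, which enters GfE as a Lagrange multiplier, is identified with a condensate. The first correction to GfE is computed, and it gives the G-field a gradient term equal to a quantum Fisher information.

Finally, we address the fact that half of the SGfE fields have the wrong statistics. We construct a variant made of two ordinary scalars and a Dirac fermion, which gives GfE at the price of non-renormalizable couplings. We then prove that the one-loop potential of ordinary bosons with dimensionless curvature couplings cannot approximate the GfE Lagrangian.

Several ingredients come from earlier work. Cancelling divergences among fields with shifted masses is the method of Pauli and Villars~\cite{pv}. Such fields are known to leave finite local terms at infinite mass~\cite{asorey}, and sum rules of this type underlie finite models of induced Einstein gravity~\cite{ffz}. The logarithmic potential of a split supermultiplet is familiar from hybrid inflation~\cite{dss,bd,halyo}. Our heat kernel estimate adapts the semiclassical parametrix of B\"ar and Pf\"affle~\cite{bp}. The moment inequality is deduced from a theorem of Hein\"avaara~\cite{heinavaara}. What is new here is the use of these tools to derive the nonlinear GfE action with error bounds, and to delimit the theories that can induce it.

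The paper is organized as follows. Sec.~\ref{sec:nutshell} summarizes the results. Sec.~\ref{sec:fields} introduces the fields and Sec.~\ref{sec:action} the action. Sec.~\ref{sec:heat} gives the expansion of the heat kernel, from which GfE is derived in Sec.~\ref{sec:emergence}. The ghost-free variant is treated in Sec.~\ref{sec:gf} and the obstruction for bosons in Sec.~\ref{sec:nogo}. Sec.~\ref{sec:conclusions} concludes. Three Appendices contain the technical proofs.

\section{The SGfE in a nutshell}
\label{sec:nutshell}

The Euclidean GfE action is
\begin{equation}
\mathcal S^E_{GfE}=n_c\int d^4x\sqrt{|g|}\,\TrF\ln\tG,\qquad \tG=1+\alpha\tM-\beta\tR .
\label{eq:GfE}
\end{equation}
Here $\tM$ contains the matter fields, $\tR$ contains the curvature, and $n_c$ is a constant of dimension four. One index is always raised with the true higher-order metric $\tilde g$, so that our $\tG$ is the matrix $\tG\tilde g^{-1}$ of Refs.~\cite{gfe,qgfe}. The corresponding Lorentzian Lagrangian is $-n_c\TrF\ln\tG$.

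The SGfE contains two commuting fields with squared masses $M^2\tG\pm D$ and two anticommuting fields with squared mass $M^2\tG$. On a constant flat background, each eigenvalue $a$ of $M^2\tG$ contributes a second difference of the one-loop potential,
\begin{equation}
\frac{(a+D)^2\ln(a+D)+(a-D)^2\ln(a-D)-2a^2\ln a}{32\pi^2}
=\frac{D^2}{16\pi^2}\left[\ln a+\frac32+O\!\left(\frac{D^2}{a^2}\right)\right].
\label{eq:mechanism}
\end{equation}
Dividing the partition function by its value at $\tG=1$ turns $\ln a+3/2$ into $\ln(a/M^2)$, and the sum over eigenvalues gives $\TrF\ln\tG$.

Our main result is that this mechanism survives on curved backgrounds, where $\tG$ varies in space and does not commute with its derivatives. If the background varies on a length $L$, the effective action $W$ satisfies
\begin{equation}
\left|W-\mathcal S^E_{GfE}\right|\le C\,n_c\Vol\left(\frac1{M^2L^2}+\frac{D^2}{M^4}\right),\qquad n_c=\frac{D^2}{16\pi^2},
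\label{eq:summary}
\end{equation}
where $\Vol$ is the volume and $C$ does not depend on $M$ or $D$. Thus $W\to\mathcal S^E_{GfE}$ as $M\to\infty$ at fixed $D,\alpha,\beta$. Table~\ref{tab:compare} compares this result and its ghost-free variant with QGfE.

\begin{table}[t]
\caption{Three routes to the GfE action. The last row gives the proven bound on the error per unit volume, in units of $n_c$ and up to a constant.}
\begin{ruledtabular}
\begin{tabular}{llll}
 & QGfE~\cite{qgfe} & SGfE & ghost-free SGfE\\
\hline
matter coupling & Hartree approximation & exact & exact\\
short distances & cutoff in a local frame & finite & covariant counterterms\\
$n_c$ & $\epsilon^4M^4/6\pi^3$ & $D^2/16\pi^2$ & $D^2/8\pi^2$\\
outcome & GfE minus a matter term & GfE & GfE\\
error bound & none & $(ML)^{-2}+D^2/M^4$ & $M^2/(DL)^2+D^2/M^4$
\end{tabular}
\end{ruledtabular}
\label{tab:compare}
\end{table}

\section{The true metric and the split multiplet}
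\label{sec:fields}

\subsection{The true metric and the induced metric}

We set $c=\hbar=1$. Spacetime is a closed Riemannian four-manifold $(\mathcal M,g)$, and we write $\int_x=\int d^4x\sqrt{|g|}$. The metric and the matter fields are smooth backgrounds that need not obey any field equation.

The induced metric $\tG$ acts on the bundle $E=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$ of complex forms, and $\TrF$ is the trace over its fiber. The curvature kernel
\begin{equation}
\tR=a_0R\oplus a_1R_\mu{}^\nu\oplus R_{\mu\nu}{}^{\rho\sigma}
\end{equation}
is Hermitian and has trace $(a_0+a_1+1)R$. The derivation only uses that $E$ is a Hermitian bundle with a unitary connection. It therefore also applies to the larger bundle of Ref.~\cite{qgfe}, which carries an extra vector index.

\subsection{The split multiplet $\Theta$}

The heavy multiplet is
\begin{equation}
\Theta=(\Phi_+,\Phi_-,\eta_1,\eta_2).
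\end{equation}
Its four components are complex fields of dimension one. The fields $\Phi_\pm$ commute and the fields $\eta_{1,2}$ anticommute. All four take values in the same Hermitian bundle $\mathcal V$, which is either $E$ or an enlargement of $E$ specified below. We denote by $\nabla$ the unitary connection on $\mathcal V$ and by $\Delta=-\nabla^\mu\nabla_\mu\ge0$ its Laplacian. The symbol $\tr$ is the trace over the fiber of $\mathcal V$, and $\Tr$ is the operator trace.

\section{The SGfE action}
\label{sec:action}

\subsection{The free Lagrangian and the coupling with curvature}

The Euclidean Lagrangian is
\begin{equation}
\mathcal L_{SGfE}=\mathcal L_\Theta+\mathcal L_{R\Theta}+\mathcal L_{M\Theta},
\end{equation}
with
\begin{align}
\mathcal L_\Theta&=\nabla_\mu\bar\Theta\nabla^\mu\Theta+M^2\bar\Theta\Theta+D\left(\bar\Phi_+\Phi_+-\bar\Phi_-\Phi_-\right),\\
\mathcal L_{R\Theta}&=-\beta'\,\bar\Theta\tR\Theta .
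\end{align}
A sum over the four components is understood, and $\tR$ acts on the $E$ part of each. As in Ref.~\cite{qgfe}, $\beta'=\beta M^2$ and $\alpha'=\alpha M^4$ are dimensionless. Here $M$ is not identified with the Planck mass.

\subsection{Coupling with matter}

We consider two couplings. In both cases the action takes the form
\begin{equation}
\mathcal S_{SGfE}=\int_x\Big[\sum_\pm\bar\Phi_\pm(P\pm D)\Phi_\pm+\sum_{i=1,2}\bar\eta_iP\eta_i\Big],\qquad P=\Delta+M^2U,
\label{eq:S}
\end{equation}
where $U(x)$ is a dimensionless matrix.

\subsubsection{The direct coupling}

For arbitrary $\tM$ we can take $\mathcal V=E$ and $\mathcal L_{M\Theta}=\alpha M^2\bar\Theta\tM\Theta$. Then $U=\tG$. This interaction has dimension six.

\subsubsection{The linear coupling}

For bosonic matter a dimensionless coefficient suffices. Let $\tM=\bJ\bJ^\dagger$, where $\bJ:E'\to E$ has dimension two and $E'$ is a Hermitian bundle that labels its columns. For a scalar multiplet $\chi^i$ and a gauge field with any compact group, the columns can be taken to be
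\begin{equation}
m_\chi\chi^i,\ \ \sqrt{\lambda_\chi}\,(|\chi|^2-v_\chi^2)\ \in\Lambda^0,\qquad \nabla_\mu\chi^i\in\Lambda^1,\qquad F^I_{\mu\nu}/\sqrt2\in\Lambda^2 .
\end{equation}
The bundle $E'$ carries the gauge indices $i$ and $I$. The matrix $\tM$ is then gauge invariant, and
\begin{equation}
\TrF\tM=|\nabla\chi|^2+m_\chi^2|\chi|^2+\lambda_\chi(|\chi|^2-v_\chi^2)^2+\tfrac14F^I_{\mu\nu}F^{I\mu\nu}.
\label{eq:trM}
\end{equation}
We take $\mathcal V=E\oplus E'$ and
\begin{equation}
\mathcal L_{M\Theta}=\sqrt{\alpha'}\left(\bar\Theta_E\bJ\Theta_{E'}-\bar\Theta_{E'}\bJ^\dagger\Theta_E\right),
\qquad
U=\begin{pmatrix}1-\beta\tR&\sqrt\alpha\,\bJ\\-\sqrt\alpha\,\bJ^\dagger&1\end{pmatrix}.
\label{eq:linear}
\end{equation}
As in Ref.~\cite{qgfe}, this coupling is anti-Hermitian. It does not contribute to $\re U=(U+U^\dagger)/2$, so it does not affect the convergence of the Gaussian integrals.

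Suppose that $\re U>0$. The eigenvalues of $U$ then have positive real part, and $\ln U$ is defined by the principal branch. The Schur formula gives $\det U=\det\tG>0$. Along the path $s\bJ$, $0\le s\le1$, the imaginary part of $\tr\ln U$ is continuous, is a multiple of $2\pi$, and vanishes at $s=0$. Hence, for both couplings,
\begin{equation}
\tr\ln U=\TrF\ln\tG,\qquad (U^{-1})_{EE}=\tG^{-1}.
\label{eq:schur}
\end{equation}

\subsection{Admissible backgrounds}

We assume that, for some $0<\kappa\le1$,
\begin{equation}
\re U(x)\ge\kappa\ \text{ for all }x,\qquad 0<D\le\tfrac12\kappa M^2,\qquad ML\ge1 .
\label{eq:H}
\end{equation}
For the direct coupling, the first condition holds on every background where $\tG$ is positive. For the linear coupling it holds whenever $\beta\tR<1$, for matter fields of any size.

The length $L$ is a lower bound on the injectivity radius. In units of $L$, we fix bounds on $U$, on the curvatures of $g$ and $\nabla$, and on their covariant derivatives up to a fixed finite order. All constants $C$ below depend only on these bounds, on $\kappa$ and on the rank of $\mathcal V$. They do not depend on $M$, $D$ or $\Vol$.

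\subsection{The partition function}

We integrate $e^{-\mathcal S_{SGfE}}$ over the first $N$ eigenmodes of $\Delta$. Following Ref.~\cite{qgfe}, we divide by the same integral with the couplings switched off, that is, with $U=1$. The denominator can also be viewed as a second multiplet, of opposite statistics, that couples only to $\nabla$ and to the true metric.

Appendix~\ref{ApA} proves that this ratio has a finite limit $Z$ as $N\to\infty$. With $P_0=\Delta+M^2$, the limit is given by a Fredholm determinant,
\begin{equation}
Z^{-1}=\det\left[(1-D^2P^{-2})(1-D^2P_0^{-2})^{-1}\right].
\label{eq:Z}
\end{equation}
It also proves that the effective action $W=-\ln Z$ is the convergent integral
\begin{equation}
W=-\int_0^\infty\frac{dt}{t}\,(2\cosh Dt-2)\Tr\left(e^{-tP}-e^{-tP_0}\right).
\label{eq:W}
\end{equation}
These expressions are exact, diffeomorphism invariant and gauge invariant.

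\section{The heat kernel at large mass}
\label{sec:heat}

The usual short-time expansion of $e^{-tP}$ is a power series in $tM^2U$. It cannot be used in Eq.~(\ref{eq:W}), because the integral is dominated by $tM^2\sim1$. We need an expansion in $t$ that is uniform in
\begin{equation}
\tau=M^2t .
\end{equation}
In all derivations we set $L=1$, so that $M\ge1$ and $t\le\tau$. We call a function of $\tau$ and $x$ {\em tame} if it and each of its derivatives are bounded by $C(1+\tau)^pe^{-\kappa\tau}$ for some $p$.

\medskip\noindent{\bf Lemma.} {\em Let $\re U\ge\kappa$, and let $K_t(x,y)$ be the kernel of $e^{-tP}$. There are tame matrices $u_j(\tau,x)$ such that, for all $t>0$ and $M\ge1$,
\begin{equation}
\Big|(4\pi t)^2K_t(x,x)-u_0-tu_1-t^2u_2\Big|\le Ct^3(1+\tau)^pe^{-\kappa\tau}.
\label{eq:lemma}
\end{equation}
The first two coefficients satisfy $u_0=e^{-\tau U}$ and
\begin{equation}
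\tr u_1=\frac R6\tr e^{-\tau U}-\frac\tau6\tr\left(e^{-\tau U}\nabla^2U\right)+\frac{\tau^2}3\int_0^1dv\,(1-v)^3h(v),
\label{eq:u1}
\end{equation}
where $h(v)=\tr\left[e^{-(1-v)\tau U}\nabla_\mu U\,e^{-v\tau U}\nabla^\mu U\right]$.}
\medskip

The proof is in Appendix~\ref{ApB}. The matrix $U$ need not be Hermitian or diagonalizable.

Eq.~(\ref{eq:u1}) simplifies under the integral over $x$. By Duhamel's formula, $\tr(\nabla_\mu e^{-\tau U}\nabla^\mu U)=-\tau\int_0^1h\,dv$. We integrate the second term by parts, and we use $h(v)=h(1-v)$ together with $v^3+(1-v)^3=1-3v(1-v)$. This gives
\begin{equation}
\int_x\tr u_1=\int_x\left[\frac R6\tr e^{-\tau U}-\frac{\tau^2}2\int_0^1dv\,v(1-v)h(v)\right].
\label{eq:u1int}
\end{equation}

\section{Emergence of Gravity from Entropy}
\label{sec:emergence}

\subsection{Derivation of the GfE action}

\noindent{\bf Result 1.} {\em Under the conditions (\ref{eq:H}), and with $n_c=D^2/16\pi^2$,
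\begin{equation}
W=\mathcal S^E_{GfE}+\frac{n_c}{6M^2}\int_x\Big[R\,\tr(1-U^{-1})+\mathcal I\Big]+\mathcal E,
\qquad
|\mathcal E|\le C\,n_c\Vol\,\frac{L^{-4}+D^2}{M^4},
\label{eq:main}
\end{equation}
where
\begin{equation}
\mathcal I=3\int_0^\infty du\,\tr\left[\nabla_\mu(u+U)^{-1}\nabla^\mu(u+U)^{-1}\right].
\label{eq:I}
\end{equation}
In particular, Eq.~(\ref{eq:summary}) holds, and $W\to\mathcal S^E_{GfE}$ as $M\to\infty$ at fixed $D,\alpha,\beta$.}
\medskip

To prove this, write
\begin{equation}
2\cosh Dt-2=D^2t^2(1+\delta),\qquad 0\le\delta\le\frac{D^2t^2}{12}\cosh Dt\le\frac{D^2\tau^2}{12M^4}e^{\kappa\tau/2}.
\label{eq:delta}
\end{equation}
The factor $t^2$ cancels the factor $t^{-2}$ of the four-dimensional heat kernel. We apply the Lemma to $P$ and to $P_0$, and denote the coefficients of $P_0$ by $u_j^0$. Eq.~(\ref{eq:W}) becomes
\begin{equation}
W=-n_c\int_0^\infty\frac{d\tau}\tau(1+\delta)\int_x\left[\tr\left(e^{-\tau U}-e^{-\tau}\right)+\frac\tau{M^2}\tr(u_1-u_1^0)+r\right],
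\label{eq:Wexp}
\end{equation}
with $|r|\le CM^{-4}\tau^2(1+\tau)^pe^{-\kappa\tau}$.

The whole bracket is bounded by $C(1+\tau)^pe^{-\kappa\tau}$, for a larger $p$. By Eq.~(\ref{eq:delta}), the term proportional to $\delta$ is therefore at most $Cn_c\Vol D^2/M^4$. The term $r$ contributes at most $Cn_c\Vol/M^4$. Together they form $\mathcal E$.

For the first term we apply Frullani's integral to each eigenvalue of $U$,
\begin{equation}
-\int_0^\infty\frac{d\tau}\tau\tr\left(e^{-\tau U}-e^{-\tau}\right)=\tr\ln U .
\end{equation}
By Eq.~(\ref{eq:schur}), this is the GfE Lagrangian.

For the second term we use Eq.~(\ref{eq:u1int}). Its curvature part gives $R\,\tr(1-U^{-1})/6$. In its gradient part we set $\tau_1=(1-v)\tau$ and $\tau_2=v\tau$, and we write $1/(\tau_1+\tau_2)=\int_0^\infty e^{-u(\tau_1+\tau_2)}du$. Then
\begin{align}
\frac12\int_0^\infty d\tau\,\tau^2\int_0^1dv\,v(1-v)h(v)
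&=\frac12\int_0^\infty\!\!\int_0^\infty d\tau_1d\tau_2\,\frac{\tau_1\tau_2}{\tau_1+\tau_2}\tr\left[e^{-\tau_1U}\nabla_\mu Ue^{-\tau_2U}\nabla^\mu U\right]\nonumber\\
&=\frac12\int_0^\infty du\,\tr\left[(u+U)^{-2}\nabla_\mu U(u+U)^{-2}\nabla^\mu U\right]=\frac{\mathcal I}6 .
\end{align}
This completes the proof. In flat space, the gradient term also follows from Chan's derivative expansion~\cite{chan} by taking two derivatives with respect to the squared mass.

The multiplet leaves a finite effect at infinite mass because $\alpha'$ and $\beta'$ grow with $M$. Large couplings are needed: the correction in Eq.~(\ref{eq:main}) contains a term of order $\beta R^2/M^2$, which is small compared with the GfE term $\beta^2R^2$ only if $\beta'\gg1$. The choice $D=\epsilon^2M^2$ gives $n_c\propto\epsilon^4M^4$, as in Ref.~\cite{qgfe}. The parameter $\epsilon$ is then a ratio of masses in the action, and the associated error is $O(\epsilon^4)$ in units of $n_c\Vol$.

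\subsection{Fermions and the weak-field limit}

Fermions are included through the direct coupling. We add their gauge-invariant Euclidean Lagrangian, with its Yukawa terms, to the zero-form block of $\tM$. On a background with finitely many Grassmann generators, $U=U_0+\sum_a\theta_aX_a$, where the $\theta_a$ are commuting nilpotent monomials and the $X_a$ are ordinary smooth matrices. A functional of $U$ is then defined by its Taylor expansion in the $\theta_a$.

Replace the $\theta_a$ by complex numbers in a polydisc so small that the conditions (\ref{eq:H}) hold with $\kappa/2$ in place of $\kappa$, which we assume for $D$. Result 1 holds uniformly on this polydisc, because it does not require $U$ to be Hermitian. Every term in Eq.~(\ref{eq:main}) is holomorphic there. Cauchy's estimate then bounds each Taylor coefficient of $\mathcal E$ in the same way as $\mathcal E$ itself. Thus Result 1 extends to fermionic backgrounds.

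Linearizing the logarithm gives the Lagrangian $n_c\alpha\TrF\tM-n_c\beta(a_0+a_1+1)R$. With
\begin{equation}
n_c\alpha=1,\qquad \frac1{G_N}=\frac{(a_0+a_1+1)\,\beta D^2}{\pi},
\label{eq:GN}
\end{equation}
this is Euclidean GR coupled to the matter Lagrangian $\TrF\tM$. The latter can be chosen to be that of the Standard Model.

\subsection{The G-field as a condensate}

The G-field $\Gf$ is introduced in Ref.~\cite{gfe} as a Lagrange multiplier, and on shell it equals $\tG^{-1}$. In SGfE consider the condensate of the multiplet,
\begin{equation}
\mathcal C(x)=M^2\left[(P+D)^{-1}+(P-D)^{-1}-2P^{-1}\right](x,x)=M^2\int_0^\infty dt\,(2\cosh Dt-2)K_t(x,x).
\end{equation}
By Eq.~(\ref{eq:W}), it is the response to a change of $U$ at fixed metric and connection: $\delta W=\int_x\tr(\mathcal C\,\delta U)$. The Lemma and Eq.~(\ref{eq:delta}) show that $\mathcal C$ is finite, with leading term $n_c\int_0^\infty e^{-\tau U}d\tau=n_cU^{-1}$. By Eq.~(\ref{eq:schur}), at every point,
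\begin{equation}
\frac{\mathcal C_{EE}(x)}{n_c}=\Gf(x)+O\!\left(\frac1{M^2L^2}+\frac{D^2}{M^4}\right).
\end{equation}
The G-field is therefore the expectation value of a local bilinear of the heavy fields.

\subsection{The first correction and the Fisher information}

Consider the direct coupling with $\tG$ Hermitian, so that $U^{-1}=\Gf$. Let $\mathcal G_i>0$ be the eigenvalues of $\Gf$ at a point. We have $\nabla(u+U)^{-1}=(1+u\Gf)^{-1}\nabla\Gf\,(1+u\Gf)^{-1}$. Combining the denominators with a Feynman parameter $v$ and integrating over $u$, we obtain in the eigenbasis of $\Gf$
\begin{equation}
\mathcal I=\sum_{\mu,i,j}\left|(\nabla_\mu\Gf)_{ij}\right|^2c(\mathcal G_i,\mathcal G_j),\qquad
c(y,z)=\int_0^1\frac{6v(1-v)\,dv}{vy+(1-v)z}.
\end{equation}
The kernel $c$ is symmetric and homogeneous of degree $-1$, with $c(1,1)=1$. Moreover $1/c(y,1)$ is operator monotone, because each $1/(vy+1-v)$ is positive and operator decreasing. By Petz's classification~\cite{petz}, such a kernel defines a monotone metric, that is, a quantum Fisher information. For commuting matrices $\mathcal I$ reduces to the classical expression $\sum_i|\nabla\mathcal G_i|^2/\mathcal G_i$.

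Thus the G-field acquires a non-negative gradient term, with the fixed coefficient $n_c/6M^2$.

\subsection{Comparison with the Hartree approximation}

The additional matter Lagrangian of Ref.~\cite{qgfe} is absent from Eq.~(\ref{eq:main}). Its origin can be found within QGfE itself. In the notation of that paper, the matter coupling is
\begin{equation}
\frac{\sqrt{\alpha'}}2\left(\Phi^TB\Phi-\text{c.c.}\right),\qquad B_{NN'}=\delta_{N0}J_{N'}+J_N\delta_{N'0},
\end{equation}
and the kernel derived in its Appendix A is $\tM=B^\dagger B$. This coupling is quadratic in $\Phi$, so it can be integrated exactly.

Take flat Euclidean space and constant $J$, and neglect the kinetic term below the cutoff, as is done there. Since $B$ is symmetric, a unitary change of variables makes it diagonal with entries $b\ge0$, where $b^2$ are the eigenvalues of $\tM$. Each mode contributes
\begin{equation}
\int dy\,dz\;e^{-M^2(y^2+z^2)+2i\sqrt{\alpha'}\,b\,yz}=\frac\pi{M^2}\,(1+\alpha b^2)^{-1/2}.
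\end{equation}
The exact and the Hartree Euclidean Lagrangians are therefore
\begin{equation}
\mathcal L_{\rm exact}=\frac{n_c}2\TrF\ln(1+\alpha\tM),\qquad
\mathcal L_{\rm Hartree}=n_c\TrF\ln(1+\alpha\tM)-\frac{n_c\alpha}2\TrF\tM .
\end{equation}
They agree at first order in $\alpha\tM$ and differ by a factor of two at second order. The exact result has no separate linear term. This is why we take Eq.~(\ref{eq:GfE}) itself as the action to be derived.

\section{The ghost-free SGfE}
\label{sec:gf}

The multiplet $\Theta$ does not define a unitary theory. The fields $\eta_i$ have the wrong statistics, and in Lorentzian signature the fiber metric of $E$ is indefinite. Both problems can be removed. A Dirac fermion can replace the $\eta_i$. The Lorentz indices are unnecessary because the GQRE depends only on the scalar
\begin{equation}
w=\det\tG=\exp\left(\TrF\ln\tG\right).
\end{equation}
This scalar is a polynomial in the curvature and in $\tM$, and it is real in either signature.

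We take two complex scalars $\phi_\pm$ and a Dirac field $\Psi$, with Euclidean Lagrangian
\begin{equation}
\mathcal L_{\rm gf}=\sum_\pm\left[|\nabla\phi_\pm|^2+\left(m^2+\tfrac14R\pm D\right)|\phi_\pm|^2\right]+\bar\Psi(\slashed\nabla+m)\Psi,\qquad m=Mw .
\label{eq:gf}
\end{equation}
On a given Lorentzian background these are ordinary Klein--Gordon and Dirac fields with real masses, so all their states have positive norm. Their flat-space spectrum is that of $D$-term hybrid inflation~\cite{bd,halyo}. In this variant the loop produces the logarithm, while the determinant is put into the coupling.

The theory needs counterterms of three types only: a volume term, terms quadratic in the curvature, and $|\nabla m|^2$. We fix them by defining the effective action $W_{\rm gf}$ with zeta function determinants~\cite{zeta} at the scale $M$. This choice tunes the cosmological constant, as the normalization of $Z$ did above.

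\medskip\noindent{\bf Result 2.} {\em Let $\mathcal M$ be a spin manifold, and consider a bosonic background with $w\ge\sqrt{2\kappa}$. For $0<D\le\kappa M^2/2$ and $ML$ sufficiently large,
\begin{equation}
W_{\rm gf}=\frac1{8\pi^2}\int_x\left(D^2-M^2|\nabla w|^2\right)\ln w+\mathcal E,\qquad|\mathcal E|\le C\Vol\left(L^{-4}+\frac{D^4}{M^4}\right).
\label{eq:Wgf}
\end{equation}
Consequently, with $n_c=D^2/8\pi^2$,
\begin{equation}
\left|W_{\rm gf}-\mathcal S^E_{GfE}\right|\le C\,n_c\Vol\left(\frac{M^2}{D^2L^2}+\frac{D^2}{M^4}\right).
\label{eq:gferror}
\end{equation}}

The proof is in Appendix~\ref{ApC}. For $D^2=M^3/L$ the bracket in Eq.~(\ref{eq:gferror}) equals $2/ML$. Hence $W_{\rm gf}/n_c$ converges to $\int_x\TrF\ln\tG$ as $M\to\infty$.

The result has a simple physical range. The nonlinear terms of GfE matter for $L^2\sim\beta$, and the Planck mass obeys $M_P^2\sim\beta D^2$. Up to numerical factors, both errors are then small if
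\begin{equation}
(M_P^2/\beta)^{1/4}\ll M\ll M_P .
\end{equation}
This range exists when $\beta M_P^2\gg1$, that is, when GfE departs from GR at curvatures well below the Planck scale.

\section{The obstruction for ordinary bosons}
\label{sec:nogo}

The SGfE can have dimensionless couplings but contains ghosts. Its variant has no ghosts but has couplings of high dimension. We now show that the mechanism cannot avoid both.

An interaction of dimension four can add curvature to the squared mass of a boson. It cannot add curvature to the mass of a fermion, since that operator has dimension five. Consider then any finite number of commuting fields with quadratic operator $\Delta+\mathsf A+\mathsf B$. Here $\mathsf A>0$ is a constant mass matrix, and $\mathsf B$ is Hermitian and linear in the curvature. The two matrices need not commute.

For large curvature couplings, which is the regime of Result 1, the leading term of the effective action comes from $u_0$. It is the one-loop potential~\cite{cw}. Rescaling the curvature at a point by a factor $z$, we write this potential as
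\begin{equation}
V(z)=\frac1{32\pi^2}\tr\left[(\mathsf A+z\mathsf B)^2\ln(\mathsf A+z\mathsf B)\right]+\text{quadratic}
=\text{quadratic}-\sum_{k\ge3}\frac{(-z)^k}{k}\,v_k ,
\label{eq:V}
\end{equation}
where ``quadratic'' denotes a polynomial in $z$ of degree at most two. Counterterms affect only this polynomial, and fermions with constant masses do not affect the $v_k$. The GfE Lagrangian has an expansion of the same form, with
\begin{equation}
v_k^{GfE}=n_c\sum_i\lambda_i^k,
\end{equation}
where $\lambda_i$ are the eigenvalues of $-\beta\tR$. For a real polynomial $Q(\lambda)=\sum_jq_j\lambda^j$ we define
\begin{equation}
\mathcal H[Q]=\sum_{j,l}q_jq_l\,(j+l+3)(j+l+2)\,v_{j+l+4}.
\end{equation}

\noindent{\bf Result 3.} {\em Every potential of the form (\ref{eq:V}) satisfies $\mathcal H[Q]\ge0$ for all $Q$. In particular
\begin{equation}
v_4v_6\ge\tfrac65\,v_5^2,
\label{eq:65}
\end{equation}
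with equality for a single field. For GfE, whenever $\beta\tR\neq0$, there is a $Q$ with $\mathcal H[Q]<0$. Hence no sequence of such bosonic theories has coefficients $v_k$ converging to those of GfE.}
\medskip

We use the following theorem (Ref.~\cite{heinavaara}, Theorem 1.4). For Hermitian matrices $\mathsf A,\mathsf B$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
\begin{equation}
\tr\,(Hf)(y\mathsf A+z\mathsf B)=\int f(ya+zb)\,d\mu(a,b),\qquad (Hf)(\lambda)=\int_0^1\frac{1-s}sf(\lambda s)\,ds ,
\label{eq:tjsm}
\end{equation}
for all real $y,z$ and all measurable $f$ for which $f(\lambda)/\lambda$ is locally integrable.

Choose $z_0>0$ with $\mathsf A\pm z_0\mathsf B\ge0$. Taking $f(\lambda)=\min(\lambda,0)^2$ shows that $\mu$ is supported in the cone $a\ge z_0|b|$. Taking $f(\lambda)=\lambda^2$ gives $\int a^2d\mu=\tr\mathsf A^2/6<\infty$.

Next take $f(\lambda)=\lambda^2\ln|\lambda|$, for which $Hf$ equals $f/6$ plus a multiple of $\lambda^2$. For $|z|<z_0$ we obtain
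\begin{equation}
V(z)=\frac3{16\pi^2}\int a^2\left(1+\frac{zb}a\right)^2\ln\left(1+\frac{zb}a\right)d\mu+\text{quadratic},
\end{equation}
where the origin is excluded from the integral. Since $|b/a|\le1/z_0$, we can expand under the integral. This gives
\begin{equation}
(k-1)(k-2)\,v_k=\frac3{8\pi^2}\int a^2\left(\frac ba\right)^kd\mu,\qquad k\ge3 .
\end{equation}
Therefore $\mathcal H[Q]=(3/8\pi^2)\int a^2(b/a)^4Q(b/a)^2d\mu\ge0$. For linear $Q$ this says $(6v_4)(20v_6)\ge(12v_5)^2$, which is Eq.~(\ref{eq:65}). For a single field $b/a$ is constant on the support of $\mu$, and equality holds.

For GfE we use $(k-1)(k-2)\lambda^k=\lambda^3(\lambda^{k-1})''$ and find
\begin{equation}
\mathcal H[Q]=n_c\sum_i\lambda_i^3\,\left(\lambda^3Q^2\right)''\big|_{\lambda=\lambda_i}.
\end{equation}
Pick an eigenvalue $\lambda_1\neq0$, of multiplicity $d$. Let $Q_0$ be the product of the factors $(\lambda-\lambda_i)^2$ over the eigenvalues different from $\lambda_1$, and set $Q=Q_0\,[1-\xi(\lambda-\lambda_1)^2]$. Only $\lambda_1$ contributes to the sum, and
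\begin{equation}
\mathcal H[Q]=\mathcal H[Q_0]-4\,n_c\,d\,\xi\,\lambda_1^6\,Q_0(\lambda_1)^2 .
\end{equation}
This is negative for large $\xi$. Since $\mathcal H[Q]$ involves finitely many $v_k$, the inequality $\mathcal H[Q]\ge0$ passes to limits. This completes the proof.

As an example, the zero-form block of GfE alone has $v_4v_6=v_5^2$, in conflict with Eq.~(\ref{eq:65}). The multiplets of Secs.~\ref{sec:fields} and~\ref{sec:gf} escape the obstruction because curvature also enters the masses of their anticommuting members. Result 3 concerns the one-loop potential of fields with Laplace-type kinetic terms. It does not exclude strongly interacting theories or tree-level mechanisms.

\section{Conclusions}
\label{sec:conclusions}

We have derived the GfE action from a local covariant quantum field theory, with no Hartree approximation and no cutoff. The GfE action is the exact infinite-mass limit of the effective action of a split multiplet. Its coefficient is set by the splitting, the G-field is a condensate, and the first correction is given by Eq.~(\ref{eq:main}). The derivation covers non-Abelian gauge fields and fermions. A multiplet without ghosts gives the same action with the error bound (\ref{eq:gferror}), whereas the one-loop potential of ordinary bosons coupled linearly to curvature cannot approximate it.

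These results do not amount to an ultraviolet completion of quantum gravity. Firstly, the metric and the matter fields are backgrounds, and we have not integrated over them. Secondly, the estimates are proved in Euclidean signature. The terms that they single out are local and covariant, so they can be continued to Lorentzian signature, but we have not proved a real-time error bound. Thirdly, the absence of ghosts in Sec.~\ref{sec:gf} refers to the heavy fields. The GfE action has its own spin-two instability around flat space~\cite{pereira1}, and a loss of hyperbolicity on generic cosmological backgrounds~\cite{pereira2}, which set in at momenta of order $\beta^{-1/2}$. Any theory that reproduces GfE at those momenta inherits them.

Two directions follow naturally. One is to determine how the Fisher information term and the higher corrections modify the propagation of gravitational waves at momenta approaching $M$. The other is to study the renormalization of SGfE with a dynamical metric, for which the linear coupling offers a starting point with dimensionless coefficients and heavy propagators that decay at large momentum.

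\appendix

\section{Existence of the partition function}
\label{ApA}

Here $M$ and $D$ are fixed. We write $X=P-P_0=M^2(U-1)$, which is a bounded operator. We use the standard properties of the Schatten norms $\|\cdot\|_q$ and of Fredholm determinants~\cite{simon}.

Let $\Pi$ project on the first $N$ eigenmodes of $\Delta$, and let $P_N$ and $P_{0,N}$ be the compressions of $P$ and $P_0$ to its range. Since $\re(P_N\pm D)\ge\kappa M^2/2$, the bosonic integrals converge. The normalized integral is
\begin{equation}
Z_N^{-1}=\det\left[1-D^2\left(P_N^{-2}-P_{0,N}^{-2}\right)\left(1-D^2P_{0,N}^{-2}\right)^{-1}\right],
\end{equation}
where $P_N^{-1}$ and $P_{0,N}^{-1}$ are extended by zero.

By Weyl's law the $k$th eigenvalue of $P_0$ grows like $k^{1/2}$, so $\|P_0^{-1}\|_3<\infty$. As $P_0^{-1}$ is compact, $\Pi X\Pi P_0^{-1}\to XP_0^{-1}$ in operator norm. The operator $1+XP_0^{-1}=PP_0^{-1}$ is invertible. Therefore
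\begin{equation}
P_N^{-1}=\Pi P_0^{-1}\left(1+\Pi X\Pi P_0^{-1}\right)^{-1}\longrightarrow P^{-1}
\end{equation}
in the norm $\|\cdot\|_3$, and likewise $P_{0,N}^{-1}\to P_0^{-1}$. Now
\begin{equation}
P^{-2}-P_0^{-2}=-P^{-2}XP_0^{-1}-P^{-1}XP_0^{-2},
\end{equation}
and the same identity holds for the compressions. Each term contains three resolvents. By H\"older's inequality, $P^{-2}-P_0^{-2}$ is trace class and is the limit of $P_N^{-2}-P_{0,N}^{-2}$ in trace norm. The Fredholm determinant is continuous in this norm, which proves Eq.~(\ref{eq:Z}). The determinant is non-zero because $P\pm D$ are invertible.

We define $W$ by continuity in $D$, starting from $W=0$ at $D=0$. Differentiating the determinant gives
\begin{equation}
\partial_DW=\Tr\left[(P+D)^{-1}-(P-D)^{-1}-(P_0+D)^{-1}+(P_0-D)^{-1}\right]
=-\int_0^\infty dt\;2\sinh(Dt)\Tr\left(e^{-tP}-e^{-tP_0}\right).
\label{eq:dW}
\end{equation}
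The last integral converges in trace norm, which justifies the exchange with the trace. Indeed, for small $t$ the Dyson series and H\"older's inequality give
\begin{equation}
\|e^{-tP}-e^{-tP_0}\|_1\le\left(e^{t\|X\|}-1\right)\Tr e^{-tP_0}=O(1/t).
\end{equation}
For $t\ge1$ we have $\|e^{-tP}\|_1\le\|e^{-P}\|_1\,e^{-\kappa M^2(t-1)}$, and similarly for $P_0$. Integrating Eq.~(\ref{eq:dW}) over $D$ yields Eq.~(\ref{eq:W}).

\section{Proof of the heat kernel Lemma}
\label{ApB}

\subsection{The parametrix}

Fix $y\in\mathcal M$. We use normal coordinates $x$ centered at $y$, and trivialize $\mathcal V$ by parallel transport along radial geodesics. Let $\rho=\sqrt{\det g}$, $q_t=(4\pi t)^{-2}e^{-|x|^2/4t}$ and $\mathcal B=\rho^{1/2}\Delta\rho^{-1/2}$. The standard identity (Ref.~\cite{bgv}, Sec.~2.5) is
\begin{equation}
(\partial_t+\Delta)\left(q_t\rho^{-1/2}f\right)=q_t\rho^{-1/2}\left(\partial_t+t^{-1}x\cdot\partial+\mathcal B\right)f .
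\end{equation}
We insert $f=\sum_{j=0}^2t^jf_j(\tau,x)$ and use $M^2U=\tau U/t$. The terms of order $t^{j-1}$ in $(\partial_t+P)(q_t\rho^{-1/2}f)$ cancel if
\begin{equation}
\left(j+\tau\partial_\tau+x\cdot\partial+\tau U(x)\right)f_j=-\mathcal Bf_{j-1},\qquad f_{-1}=0 .
\end{equation}
These are ordinary differential equations along the rays $s\mapsto(s\tau,sx)$. Define $T(s,s')$ by $\partial_sT=-\tau U(sx)T$ and $T(s',s')=1$. The solutions with $f_0(0,0)=1$ are
\begin{equation}
f_0=T(1,0),\qquad f_j(\tau,x)=-\int_0^1ds\,s^{j-1}\,T(1,s)\,(\mathcal Bf_{j-1})(s\tau,sx).
\label{eq:fj}
\end{equation}

Since $\re U\ge\kappa$, we have $|T(s,s')|\le e^{-\kappa\tau(s-s')}$ for $s\ge s'$. By Duhamel's formula, each derivative of $T$ with respect to $x$ or $\tau$ costs at most a factor $C(1+\tau)$. Hence $f_0$ is tame. In Eq.~(\ref{eq:fj}) the factors $e^{-\kappa\tau(1-s)}$ and $e^{-\kappa s\tau}$ combine to $e^{-\kappa\tau}$, so by induction every $f_j$ is tame. We set $u_j(\tau,y)=f_j(\tau,0)$.

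\subsection{The remainder}

Let $\vartheta$ be a smooth function of $|x|$, equal to one for $|x|\le1/4$ and to zero for $|x|\ge1/2$. The parametrix $H_t=\vartheta q_t\rho^{-1/2}f$ tends to the delta function at $y$ as $t\to0$.

Its error $Y_t=(\partial_t+P)H_t$ is the sum of $\vartheta q_t\rho^{-1/2}t^2\mathcal Bf_2$ and of terms containing derivatives of $\vartheta$. The latter are supported where $q_t$ and its derivatives vanish faster than any power of $t$. Thus, for $t\le1$,
\begin{equation}
|Y_t|\le C(1+\tau)^pe^{-\kappa\tau}.
\end{equation}

Any solution of $(\partial_t+P)\phi=0$ obeys
\begin{equation}
(\partial_t-\nabla^2)|\phi|^2=-2|\nabla\phi|^2-2M^2\re\langle\phi,U\phi\rangle\le-2\kappa M^2|\phi|^2 .
\end{equation}
The maximum principle therefore gives
\begin{equation}
\|e^{-tP}\phi\|_\infty\le e^{-\kappa M^2t}\|\phi\|_\infty .
\label{eq:max}
\end{equation}
Duhamel's formula reads $K_t-H_t=-\int_0^te^{-(t-t')P}Y_{t'}\,dt'$. It follows that, for all $x$ and all $t\le1$,
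\begin{equation}
|K_t-H_t|\le Ct(1+\tau)^pe^{-\kappa\tau}.
\end{equation}
Setting $x=y$ and multiplying by $(4\pi t)^2$ proves Eq.~(\ref{eq:lemma}) for $t\le1$.

For $t>1$ we write $K_t=e^{-(t-1)P}K_1$ and use Eq.~(\ref{eq:max}). Since now $M^2\le\tau$, we get $|K_t|\le C(1+\tau)^pe^{-\kappa\tau}$. Each term on the left of Eq.~(\ref{eq:lemma}) then satisfies the bound separately.

\subsection{The coefficients}

At $x=0$, Eq.~(\ref{eq:fj}) gives $u_0=e^{-\tau U}$. We have $\rho=1-\frac16R_{\mu\nu}x^\mu x^\nu+O(|x|^3)$. In the radial gauge the connection and its divergence vanish at the origin. Hence $\mathcal Bf=-\partial^2f-\frac16Rf$ at $x=0$, and
\begin{equation}
\tr u_1=\frac R6\tr e^{-\tau U}+\int_0^1ds\,\tr\left[e^{-(1-s)\tau U}\,\partial^2f_0(s\tau,0)\right].
\label{eq:u1a}
\end{equation}
Expanding the ordered exponential $f_0$ to second order in $x$, we find
\begin{align}
\partial^2f_0(\tau,0)={}&-\tau\int_0^1d\sigma\,\sigma^2\,e^{-(1-\sigma)\tau U}\,\nabla^2U\,e^{-\sigma\tau U}\nonumber\\
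&+2\tau^2\int_{0<\sigma_1<\sigma_2<1}d\sigma_1d\sigma_2\,\sigma_1\sigma_2\,e^{-(1-\sigma_2)\tau U}\nabla_\mu U\,e^{-(\sigma_2-\sigma_1)\tau U}\nabla^\mu U\,e^{-\sigma_1\tau U}.
\end{align}
In Eq.~(\ref{eq:u1a}) the first line contributes $-\frac\tau6\tr(e^{-\tau U}\nabla^2U)$. In the second line we set $a=s\sigma_1$ and $b=s\sigma_2$, and we use $\int_b^1ds/s^2=(1-b)/b$. Its contribution is
\begin{equation}
2\tau^2\int_{0<a<b<1}da\,db\;a(1-b)\,h(b-a)=\frac{\tau^2}3\int_0^1dv\,(1-v)^3h(v).
\end{equation}
This proves Eq.~(\ref{eq:u1}).

\section{The effective action of the ghost-free multiplet}
\label{ApC}

The scalar operators are $P_B\pm D$, with $P_B=\Delta+M^2U_B$. The Dirac operator $\slashed\nabla+m$ is conjugate to its adjoint through $\gamma_5$. Its determinant is therefore defined as the square root of the determinant of $P_F=(-\slashed\nabla+m)(\slashed\nabla+m)$. By the Lichnerowicz formula, $P_F=\Delta+M^2U_F$ on four-component spinors. Here
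\begin{equation}
U_B=w^2+\frac R{4M^2},\qquad U_F=U_B-\frac1M\gamma^\mu\nabla_\mu w .
\end{equation}
For large $M$ both matrices are at least $\kappa$, and their derivatives are bounded uniformly in $M$. The Lemma thus applies to both.

The zeta function definition at the scale $M$ is $W_{\rm gf}=\mathcal F[\Sigma_1+\Sigma_0]$, where
\begin{gather}
\mathcal F[f]=-\frac d{ds}\left[\frac1{\Gamma(s)}\int_0^\infty d\tau\,\tau^{s-1}f(\tau)\right]_{s=0},\\
\Sigma_1=(2\cosh Dt-2)\Tr e^{-tP_B},\qquad\Sigma_0=2\Tr e^{-tP_B}-\tfrac12\Tr e^{-tP_F}.
\end{gather}
The value at $s=0$ is obtained by analytic continuation. We use three properties of the linear functional $\mathcal F$.
\begin{enumerate}
\item[(i)] $\mathcal F[e^{-a\tau}]=\ln a$ for $a>0$.
\item[(ii)] If $|f|\le C\tau(1+\tau)^pe^{-\kappa\tau/2}$, then $\mathcal F[f]=-\int_0^\infty f\,d\tau/\tau$, which is bounded.
\item[(iii)] If $f$ is tame and $k=0,1,2$, then $\mathcal F[\tau^{-k}f]$ is bounded. To see this, subtract the Taylor polynomial of $f$ of degree $k$ on $[0,1]$ and integrate that polynomial explicitly.
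\end{enumerate}

By the Lemma and Eq.~(\ref{eq:delta}),
\begin{equation}
\Sigma_1=\frac{D^2}{16\pi^2}\int_x\left(e^{-\tau U_B}+r_1\right),\qquad
|r_1|\le C\left(\frac1{M^2}+\frac{D^2}{M^4}\right)\tau(1+\tau)^pe^{-\kappa\tau/2}.
\end{equation}
Since $\ln U_B=2\ln w+O(M^{-2})$, properties (i) and (ii) give
\begin{equation}
\mathcal F[\Sigma_1]=\frac{D^2}{8\pi^2}\int_x\ln w+\Vol\cdot O\!\left(\frac{D^2}{M^2}+\frac{D^4}{M^4}\right).
\label{eq:F1}
\end{equation}

For $\Sigma_0$, set $d_j=2u_j[U_B]-\frac12\tr u_j[U_F]$. The Lemma gives
\begin{equation}
\Sigma_0=\frac1{16\pi^2}\int_x\left(\frac{M^4}{\tau^2}d_0+\frac{M^2}\tau d_1+d_2+r_0\right),\qquad|r_0|\le\frac C{M^2}\,\tau(1+\tau)^pe^{-\kappa\tau}.
\end{equation}
The matrix $\gamma^\mu\nabla_\mu w$ has eigenvalues $\pm|\nabla w|$, each twice. Hence
\begin{equation}
d_0=2e^{-\tau U_B}\left[1-\cosh\frac{\tau|\nabla w|}M\right]=-\frac{\tau^2|\nabla w|^2}{M^2}e^{-\tau w^2}+\frac1{M^4}\times\text{tame}.
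\end{equation}
Next, replace $U_F$ by $U_B-\varepsilon\gamma^\mu\nabla_\mu w$ with $|\varepsilon|\le1/M$. By Eq.~(\ref{eq:u1}), $d_1$ vanishes at $\varepsilon=0$. It is even in $\varepsilon$, as conjugation by the parallel matrix $\gamma_5$ shows, and its derivatives with respect to $\varepsilon$ are tame. So $d_1$ is $M^{-2}$ times a tame function. The coefficient $d_2$ is tame. Properties (i)--(iii) now give
\begin{equation}
\mathcal F[\Sigma_0]=-\frac{M^2}{8\pi^2}\int_x|\nabla w|^2\ln w+\Vol\cdot O(1).
\label{eq:F0}
\end{equation}
Adding Eqs.~(\ref{eq:F1}) and (\ref{eq:F0}), and using $2D^2/M^2\le1+D^4/M^4$, proves Eq.~(\ref{eq:Wgf}). Eq.~(\ref{eq:gferror}) follows because $\ln w=\TrF\ln\tG$ and $ML\ge1$.

Finally, the divergences are determined by the terms of $\Sigma_1+\Sigma_0$ that do not vanish as $t\to0$. Eq.~(\ref{eq:u1}) shows that $d_1=O(\tau^2)$. The value $d_2(0)$ is a combination of the ordinary heat coefficients of $\Delta$, so it depends only on the curvature. Therefore
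\begin{equation}
\lim_{t\to0}\,(\Sigma_1+\Sigma_0)=\frac1{16\pi^2}\int_x\left[D^2-|\nabla m|^2+d_2(0)\right].
\end{equation}
These are the three types of counterterm listed in Sec.~\ref{sec:gf}.

\end{document}
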